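\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\oHH}{\overline{HH}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
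\theoremstyle{definition}
\newtheorem{remarks}[pr]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal Fontaine--Laffaille range]{The optimal range for the Fontaine--Laffaille structure on periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a smooth and proper DG algebra over a smooth base of characteristic $p$, equipped with a lifting modulo $p^2$. Petrov, Vaintrob and Vologodsky proved that $HP_*(A)$, with its Gauss--Manin connection, is a relative Fontaine--Laffaille module if $p$ is odd and $HH_m(A)=0$ for $|m|\geq p-2$. We prove this for every prime, assuming the vanishing only for $|m|\geq p$, and we show that this bound is optimal for every prime. If $HH_{\pm p}(A)$ is allowed to be non-zero, a non-canonical isomorphism of the same kind still exists after the Higgs field is corrected by its $p$-th power. Over a curve no correction is needed. We deduce these isomorphisms from a theorem with no bound on the Hochschild homology: the lifting determines a Sen operator on $HP_*(A)$, and the Gauss--Manin connection is the corrected inverse Cartier transform of a canonical $\bZ/p$-graded Higgs module.
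\end{abstract}

\maketitle

\section{Introduction}
For a smooth proper family in characteristic $p$ which lifts modulo $p^2$ and has relative dimension less than $p$, the Gauss--Manin connection can be reconstructed from the Kodaira--Spencer map (\cite{fa}, Th.~6.2). Building on the work of Kaledin (\cite{k2}), Petrov, Vaintrob and Vologodsky proved a non-commutative version of this fact, for DG algebras whose Hochschild homology lies in degrees $[-(p-3),p-3]$ (\cite{pvv}, Th.~1). In this paper we show that the exact range of validity of their theorem is $[-(p-1),p-1]$ (Theorems \ref{main} and \ref{sharp}). We also describe what replaces it outside that range (Theorem \ref{sen}).

\subsection{The inverse Cartier transform.}
Let $k$ be a perfect field of characteristic $p>0$; we allow $p=2$. Let $R$ be a smooth $k$-algebra, $\Omega=\Omega^1_{R/k}$, and $F$ the absolute Frobenius of $R$. Fix a flat lifting $\tR$ over $W_2(k)$. A lifting $\tF:\tR\to\tR$ of $F$ gives an $R$-linear map
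$$\zeta=\zeta_{\tF}:F^*\Omega\to\Omega,\qquad \zeta(F^*\omega)=p^{-1}\tF^*\tilde\omega .$$
Any other lifting has the form $f\mapsto \tF(f)+p\,h(F^*df)$ with $h\in\Hom(F^*\Omega,R)$; we denote it by $\tF+ph$. For $\chi:M\to M\otimes F^*\Omega$ we write $\zeta(\chi)=(1\otimes\zeta)\chi$ and $h(\chi)=(1\otimes h)\chi$. The inverse Cartier transform of a Higgs module $(E,\vartheta)$ is
$$\cC^{-1}_{\tF}(E,\vartheta)=(F^*E,\ \nabla_{can}+\zeta(F^*\vartheta)).$$
Let $(M,\nabla)$ be a finitely generated module with an integrable connection and a finite Griffiths transverse filtration $\cF$. As in (\cite{pvv}, \S 1.1), a {\it Fontaine--Laffaille structure} on it is an isomorphism $\cC^{-1}_{\tF}(\Gr_\cF M,\Gr_\cF\nabla)\iso(M,\nabla)$.

We need one more operation. If $\vartheta=\sum\vartheta_j\otimes\omega_j$ in a local basis of $\Omega$, put
$$\vartheta^{[p]}=\sum\vartheta_j^p\otimes\zeta(F^*\omega_j).$$
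This does not depend on the basis, because the $\vartheta_j$ commute. The iterates of this operation are denoted by $\vartheta^{[p^a]}$. Similarly, let $(M,\nabla)$ have $p$-curvature $\psi$, so that $\psi(v)=\nabla_v^p-\nabla_{v^p}$, and let $\chi=\sum\chi_j\otimes F^*\omega_j$, where the $\chi_j$ are commuting horizontal endomorphisms. Put $\eta_j=\zeta(F^*\omega_j)$ and $\chi^{[p]}=\sum\chi_j^p\otimes F^*\eta_j$. Then
\begin{equation}\label{pcurv}
\nabla+\zeta(\chi)\ \text{ is integrable, with $p$-curvature }\ \psi-\chi+\chi^{[p]}.
\end{equation}
Indeed, $\eta_j$ is closed and the Cartier operator takes it to $\omega_j$. By Jacobson's formula the $p$-curvature changes by $\sum\chi_j^p\,\eta_j(v)^p+\sum\chi_j\,\big(v^{p-1}\eta_j(v)-\eta_j(v^p)\big)$, and the last bracket is $-\omega_j(v)^p$ by Cartier's formula.

\subsection{The Hodge filtration and the Kodaira--Spencer field.}
Throughout, $A$ is a homologically smooth and proper DG algebra over $R$. Tensor products of complexes and spectra are derived. A {\it lifting} of $A$ is a DG algebra $\tA$ over $\tR$ with a quasi-isomorphism $\tA\otimes_{\tR}R\simeq A$. We write $HH(A)$ and $HP(A)$ for the Hochschild and periodic cyclic complexes relative to $R$, and $u\in HP_{-2}(R)$ for the periodicity class. The Hodge filtration $\cF$ on $HP_*(A)$ is the abutment filtration of the spectral sequence
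\begin{equation}\label{hdr}
HH_*(A)[u^{\pm1}]\Rightarrow HP_*(A).
\end{equation}
Let $\nabla$ be the Gauss--Manin connection on $HP_*(A)$ (\cite{ge}, \cite{k1}), and $\psi$ its $p$-curvature. The {\it Kodaira--Spencer field} $\theta$ is the Higgs field on $HH_*(A)[u^{\pm1}]$ defined in \S\ref{ssgm}. It maps $HH_m(A)u^i$ to $HH_{m-2}(A)u^{i-1}\otimes\Omega$. When (\ref{hdr}) degenerates, $\theta$ equals $\Gr_\cF\nabla$, which is the operator $u^{-1}e_\kappa$ of contraction with the Kodaira--Spencer class (\cite{pvv}, \S 3.1).

\subsection{Statement of the main result.}
Below, ``functorial in $\tA$'' means compatible with all $\tR$-linear DG functors between the categories of perfect modules.

\begin{Th}\label{main}
Let $p$ be any prime and let $\tA$ be a lifting of $A$. Assume that $HH_m(A)=0$ for $|m|>p$. Then the $R$-modules $HH_m(A)$ are projective and (\ref{hdr}) degenerates. Moreover, the following holds for every $\tF$.
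\begin{enumerate}[(a)]
\item If $HH_m(A)=0$ for $|m|\geq p$, there is a Fontaine--Laffaille structure
$$\phi_{\tF}:\cC^{-1}_{\tF}(HH_*(A)[u^{\pm1}],\theta)\iso(HP_*(A),\nabla),$$
linear over $R[u^{\pm1}]$ and functorial in $\tA$. It satisfies
\begin{equation}\label{taylor}
\phi_{\tF+ph}=\phi_{\tF}\circ\sum_{a<p}\frac{h(F^*\theta)^a}{a!}.
\end{equation}
\item Without this further assumption there exists an isomorphism
$$\cC^{-1}_{\tF}(HH_*(A)[u^{\pm1}],\theta+\theta^{[p]})\iso(HP_*(A),\nabla).$$
If $\dim R\leq1$, then $HP_*(A)$ admits a Fontaine--Laffaille structure.
\end{enumerate}
\end{Th}

The bound in (a) cannot be improved, and the term $\theta^{[p]}$ in (b) cannot be omitted.

\begin{Th}\label{sharp}
For every $p$ and $k$ there are a dense affine open subscheme $\Spec R\subset\bA^2_k$ and a smooth and proper DG algebra $A$ over $R$ with the following properties. It lifts over $\tR$, and $HH_m(A)=0$ for $|m|>p$. But for every $\tF$ the connections $\cC^{-1}_{\tF}(\Gr_\cF HP_p(A),\Gr_\cF\nabla)$ and $(HP_p(A),\nabla)$ are non-isomorphic, even over the fraction field of $R$.
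\end{Th}

\begin{remarks}
\begin{enumerate}[(a)]
\item Mathew proved projectivity and degeneration when $HH_m(A)=0$ for $|m|\geq p$, over any regular $F$-finite base, and degeneration in the range $[-p,p]$ when $R=k$ (\cite{m}, Th.~1.4 and Th.~1.2). These results do not involve the connection. Rezchikov (\cite{r}) relates the cyclotomic Frobenius to the Cartier transform for one-parameter families and large $p$, using liftings to the sphere spectrum. For other work on the $p$-curvature of $\nabla$ see \cite{ch}.
\item The sum in (\ref{taylor}) is the usual transition isomorphism between $\cC^{-1}_{\tF+ph}$ and $\cC^{-1}_{\tF}$. All our constructions commute with localization. Hence the structures in (a) glue over any smooth scheme with a lifting over $W_2(k)$. The functoriality in (a) was expected in (\cite{pvv}, Remarks 1.1(b)).
\item Our construction is different from that of \cite{pvv}, and we do not compare the two isomorphisms where both are defined. The isomorphism in (b) depends on a choice. We make no claim about the optimality of the bound in (b) for curves.
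\end{enumerate}
\end{remarks}

\subsection{The conjugate filtration and the Sen operator.}
In \S\ref{ssconj} we attach to $A$, without using a lifting, a {\it conjugate spectral sequence}. It starts from $HH_*(A)$, its differential $d_r$ ($r\geq1$) has degree $-2r-1$, and we denote its limit by $\oHH_*(A)$. We also define a finite increasing filtration $\cV$ on $HP_n(A)$, preserved by $\nabla$, such that
\begin{equation}\label{katz}
(\Gr_i^\cV HP_n(A),\nabla)=(F^*\oHH_{n+2i}(A)u^i,\nabla_{can}),\qquad \Gr^\cV\psi=-F^*\theta .
\end{equation}
These are counterparts, in terms of topological Hochschild homology, of Kaledin's conjugate filtration and of (\cite{pvv}, Th.~2). The next theorem has no hypothesis on $HH_*(A)$.

\begin{Th}\label{sen}
Let $p$ be any prime and let $\tA$ be a lifting of $A$.
\begin{enumerate}[(a)]
\item The differential $d_r$ of the conjugate spectral sequence vanishes unless $p\mid r$.
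\item For every $\tF$ there is an $R$-linear endomorphism $\Theta=\Theta_{\tF}$ of each $HP_n(A)$, functorial in $\tA$. It preserves $\cV$, acts on $\Gr^\cV_i$ as multiplication by $i$, and satisfies $\Theta u=u(\Theta+1)$ and
\begin{equation}\label{relations}
[\Theta,\psi]=-\psi,\qquad [\Theta,\nabla]=\zeta(\psi),\qquad \Theta_{\tF+ph}=\Theta_{\tF}-h(\psi).
\end{equation}
\item For every $\tF$ and $n$ there are a nilpotent Higgs module $(E,\vartheta)$ and an isomorphism
$$\cC^{-1}_{\tF}(E,\ \vartheta+\vartheta^{[p]}+\vartheta^{[p^2]}+\cdots)\iso(HP_n(A),\nabla).$$
The module $E$ is $\bZ/p$-graded and $\vartheta$ has degree $-1$. There is a finite increasing filtration of $E$ by graded submodules, lowered by $\vartheta$, such that $\Gr_iE=\oHH_{n+2i}(A)u^i$ is of degree $i\bmod p$ and $\Gr\vartheta=\theta$. All these data are functorial in $\tA$.
\end{enumerate}
\end{Th}

\begin{remarks}
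\begin{enumerate}[(a)]
\item For the de Rham complex of a liftable variety, the $\bZ/p$-grading and the Sen operator are due to Drinfeld and to Bhatt and Lurie (\cite{bl}). Petrov showed in that setting that the Sen operator need not be semisimple in dimension $p$, and that degeneration can fail in dimension $p+1$ (\cite{p}). Related operators on topological Hochschild homology appear in \cite{kn} and \cite{de}.
\item A correction of the Higgs field as in (c) goes back to the local Cartier transform of (\cite{ov}, Th.~2.11). Ogus found that it is needed to describe the Sen operator on the de Rham complex (\cite{o}).
\end{enumerate}
\end{remarks}

\subsection{Proofs.}
We follow Mathew in working with $THH(A)$, which is a module over B\"okstedt's ring $\bF_p[\sigma]$ on homotopy groups. Invertible coordinates on $R$ make a torus act on $THH(A)$. We show that the Gauss--Manin connection is the action of the Chern classes of this torus on the homotopy orbits. The ring $THH(\bF_p)$ has two natural $\bZ$-algebra structures, and so there are two sets of Chern classes. One gives $\nabla$ and the other gives $\psi$ (\S\ref{sfrob}). A lifting of $A$ gives a Hochschild cohomology class whose action $D$ satisfies $[D,\sigma]=1$ and commutes with the second set. The Sen operator is $-\sigma D$ (\S\ref{ssen}). Theorem \ref{sharp} is proved in \S\ref{sexample}.

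Here is how Theorem \ref{main} follows. Proposition \ref{degen} gives the projectivity, the degeneration, and the equality $\oHH_*(A)=HH_*(A)$. Take $(E,\vartheta)$ as in Theorem \ref{sen}(c). By projectivity we can split its filtration compatibly with the $\bZ/p$-grading:
$$E=\bigoplus E_i,\qquad E_i=HH_{n+2i}(A)u^i.$$
Then $\vartheta$ is the sum of $\theta$ and of maps $E_i\to E_{i-1-pa}\otimes\Omega$ with $a\geq1$. Any two indices with $E_i\neq0$ differ by at most $p$. Hence $\vartheta=\theta$ and $\theta^{[p^2]}=0$, which gives the isomorphism in (b).

If $\Spec R$ is a curve, write locally $\theta=\theta_1\otimes\omega$. The nilpotent operator $\nu=(\zeta(F^*\omega)/\omega)\,\theta_1^{p-1}$ does not depend on the generator $\omega$. It commutes with $\theta$, and $\theta^{[p]}=\theta\nu$. The automorphism of $E$ whose restriction to $E_i$ is $(1+\nu)^{-i}$ is therefore an isomorphism $(E,\theta)\iso(E,\theta+\theta^{[p]})$. In dimension $0$ we have $\theta=0$. This proves (b).

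Under the assumption of (a) the indices differ by at most $p-1$. So $\theta^{[p]}=0$ and the splitting is unique. The resulting isomorphism $\phi_{\tF}$ is the splitting of $\cV$ by the eigenspaces of $\Theta$ (see \S\ref{ssproof}), and hence it is functorial and commutes with $u$. Finally, put $x=h(\psi)$ and $g=\sum_{a<p}(-x)^a/a!$. From $x^p=0$ and $[\Theta,x]=-x$ we get $(\Theta-x)g=g\Theta$. Since $g$ is the identity on $\Gr^\cV$, it follows from (\ref{relations}) that $\phi_{\tF+ph}=g\,\phi_{\tF}$. This is (\ref{taylor}), because $\phi_{\tF}$ carries $-F^*\theta$ to $\psi$ by (\ref{pcurv}). \qed

\section{The Gauss--Manin connection and the cyclotomic Frobenius}\label{sfrob}
In this section we express $\nabla$ and $\psi$ through $THH(A)$ and construct the conjugate filtration. No lifting of $A$ is used.

\subsection{The connection as a boundary map.}\label{ssgm}
Let $H=HH(R/k)$. It is an $E_\infty$-ring with an $S^1$-action, $\pi_*H=\Omega^*_{R/k}$, and $HH(A)=HH(A/k)\otimes_HR$. The cofiber $R/H$ of $H\to R$ is $2$-connective, with $\pi_2=\Omega$. This gives a morphism of equivariant $H$-modules
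$$\partial:R\to R/H\to\Omega[2],$$
the boundary map of the triangle $\Omega[1]\to\tau_{\leq1}H\to R$. Tensoring with $HH(A/k)$, we get an equivariant map $\partial:HH(A)\to HH(A)\otimes\Omega[2]$.

\begin{lm}\label{boundary}
Up to a universal sign, $\partial$ induces $u\nabla$ on $HP_*(A)$.
\end{lm}

\begin{proof}
We use Kaledin's definition of $\nabla$, which agrees with Getzler's by (\cite{pvv}, Prop.~3.2). It can be stated as follows. Take $A$ semi-free over $R$, and let $R^\natural$, $A^\natural$ be the cyclic bar constructions over $k$. For $n\geq1$ let $Q_n$ be the quotient of $R\otimes_kR^{\otimes_kn}$ by the square of the kernel of the multiplication map. The last $n$ factors make $Q$ a cyclic $R^\natural$-algebra. There are $R^\natural$-linear maps to constant cyclic modules
$$\pi:Q\to R,\qquad \delta:Q\to\Omega,$$
taking $r_0\otimes\dots\otimes r_n$ to $r_0\cdots r_n$ and to $r_1\cdots r_n\,dr_0$. The kernel of $\pi$ on $Q_n$ is $\Omega\otimes\bZ^n$. Its realization is the induced module $\Omega\otimes S^1_+$, on which $\delta$ is the augmentation. So, after tensoring with $A^\natural$ over $R^\natural$ and passing to periodic cyclic homology, $\pi$ becomes invertible. The connection is $\nabla=\delta\pi^{-1}$.

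The map $(\pi,\delta):Q\to R\oplus\Omega$ is surjective, and the realization of its kernel is $\Omega[1]$. Let $(\partial_1,\partial_2):R\oplus\Omega\to\Omega[2]$ be the boundary map. Then $\partial_2$ is the boundary of $\Omega[1]\to\Omega\otimes S^1_+\to\Omega$, that is, $\pm u$. The map $\partial_1$ is the boundary for $\ker\delta\to R$. Now $\ker\delta=R^\natural/I^2$, where $I=\ker(R^\natural\to R)$. Since $I$ vanishes in simplicial degree $0$, the map $H\to|\ker\delta|$ induces a surjection $\Omega\to\Omega$ on $\pi_1$, which is then bijective. So $|\ker\delta|=\tau_{\leq1}H$ and $\partial_1=\pm\partial$. The lemma follows from $\partial_1\pi+\partial_2\delta=0$.
\end{proof}

We choose the sign of $\partial$ so that it induces $u\nabla$, and define $\theta=u^{-1}\partial$ on $HH_*(A)[u^{\pm1}]$. As $\partial$ is equivariant, it acts on the spectral sequence (\ref{hdr}). In particular, $\theta=\Gr_\cF\nabla$ if the latter degenerates.

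\subsection{Cyclotomic spectra.}
A cyclotomic spectrum is, for us, a spectrum $X$ with an $S^1$-action and an equivariant map $\varphi:X\to X^{tC_p}$ (\cite{ns}). The functor $THH$ from $R$-linear DG categories to cyclotomic $THH(R)$-modules is symmetric monoidal, and $HH(A)=THH(A)\otimes_{THH(R)}R$. Put $T=THH(\bF_p)$. We use the following facts.
\begin{enumerate}[(T1)]
\item $\pi_*T=\bF_p[\sigma]$ with $\sigma\in\pi_2$, and $\varphi$ induces $T[\sigma^{-1}]\simeq T^{tC_p}$. The map $\pi_2T\to HH_2(\bF_p/\bZ)$ is bijective. There is a morphism of cyclotomic $E_\infty$-rings $\tau:\bZ\to T$, where $\bZ$ has the trivial cyclotomic structure (\cite{ns}, \S IV.4).
\item $\pi_*THH(R)=\Omega^*_{R/k}[\sigma]$, and $\pi_*THH(K)=K[\sigma]$ for a perfect $\bF_p$-algebra $K$ (\cite{h}; \cite{bms}, \S 6).
\item For a commutative ring $S$ let $\iota:S\to THH(S)$ be the non-equivariant $E_\infty$-map given by a point of the circle. The composition of $\varphi\iota$ with $THH(S)^{tC_p}\to S^{tC_p}$ is the Tate-valued Frobenius. On $\pi_0$ it is the $p$-th power map (\cite{ns}, \S\S IV.1, IV.2).
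\item For an equivariant $T$-module $X$ put $\bar X=X\otimes_T\bF_p$. Then $X^{tC_p}$ and $\bar X^{tS^1}$ are obtained from $X^{tS^1}$ by extension of scalars along $T^{tS^1}\to T^{tC_p}$ and $T^{tS^1}\to\bF_p^{tS^1}$ respectively (\cite{m}, \S 2.3).
\end{enumerate}

The $\bF_p^{tS^1}$-module $\bF_p^{tC_p}$ is free on $1$ and a class of degree $-1$. Let $\mathrm{pr}$ be the projection to the first summand. We normalize $\sigma$ so that $\varphi(\sigma)$ maps to $u^{-1}\in\pi_2\bF_p^{tC_p}$. The composition $T^{tC_p}\to\bF_p^{tC_p}\xrightarrow{\mathrm{pr}}\bF_p^{tS^1}$ is then visibly an equivalence of $T^{tS^1}$-modules. Applying (T4) to $X$, $\bar X$ and $\bF_p$, we get
\begin{equation}\label{bc}
\bar X^{tC_p}=X^{tS^1}\otimes_{T^{tS^1}}\bF_p^{tC_p}=X^{tC_p}\otimes_{T^{tC_p}}\bF_p^{tC_p},
\end{equation}
and we see that the composition
\begin{equation}\label{proj}
X^{tC_p}\to\bar X^{tC_p}\xrightarrow{\mathrm{pr}}\bar X^{tS^1}
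\end{equation}
is an equivalence. For a cyclotomic $T$-module $X$ let $\Phi:\pi_*X\to\pi_*\bar X^{tS^1}$ be the composition of $\varphi$ with (\ref{proj}). It is natural in $X$.

\subsection{The action of a torus.}\label{sschart}
A {\it chart} is a set of units $t_1,\dots,t_d\in\tR$ such that the forms $\dlog t_j$ are a basis of $\Omega$. Charts exist Zariski locally; assume that one is given. Write $\nabla=\sum\nabla_j\otimes\dlog t_j$ and $\psi=\sum\psi_j\otimes F^*\dlog t_j$, so that $\psi_j=\nabla_j^p-\nabla_j$.

Put $\Lambda=\bZ^d$ and $G=B\Lambda$. Then $THH(\bS[\Lambda])=\bS[LG]$, where the circle rotates the free loop space $LG$ and $\varphi$ comes from the $p$-fold covering of loops (\cite{ns}, \S IV.3). The constant loops are fixed by both operations. So we have morphisms of cyclotomic $E_\infty$-rings
$$\bS[G]\to THH(\bS[\Lambda])\to THH(\tR)\to THH(R),$$
where $\bS[G]$ has the trivial cyclotomic structure. On $\pi_1$ the composition takes the $j$-th generator of $\Lambda$ to $\pm\dlog t_j$. Define a cyclotomic $THH(R)$-module
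$$N=N(A)=THH(A)\otimes_{\bS[G]}\bS,\qquad N_*=\pi_*N.$$
This is $THH$ relative to $\bS[\Lambda]$, as in (\cite{bms}, \S 11). By (T2) we have $\pi_*N(R)=R[\sigma]$, and so $\overline{N(R)}=\tau_{\leq0}H=R$. Consequently $\bar N=N/\sigma=HH(A)$. The $N(R)$-module $N$ is perfect, so $N_*$ is finitely generated over $R[\sigma]$.

The proof of the next statement is the dualizability argument of \cite{amn} and \cite{m}.

\begin{pr}\label{cartier}
The map $\varphi$ induces an equivalence
\begin{equation}\label{dual}
N\otimes_{N(R)}R^{tC_p}=THH(A)\otimes_{THH(R)}R^{tC_p}\iso HH(A)^{tC_p},
\end{equation}
and $\Phi$ induces an isomorphism $F^*N_*[\sigma^{-1}]\iso HP_*(A)$ under which $\sigma$ acts as $u^{-1}$.
\end{pr}

\begin{proof}
The Postnikov filtration of $HH(A)$ is finite, and its quotients are shifts of finitely generated $R$-modules with trivial action. Since $R$ is regular, $HH(A)$ lies in the thick subcategory of equivariant $R$-modules generated by $R$. Hence (\ref{dual}) is a symmetric monoidal transformation between symmetric monoidal functors from smooth and proper DG categories to $R^{tC_p}$-modules. All objects of the source are dualizable, so it is an equivalence.

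By (\ref{bc}), the map (\ref{dual}) is obtained from $N\otimes_{N(R)}N(R)^{tC_p}\to N^{tC_p}$ by extension of scalars along $T^{tC_p}\to\bF_p^{tC_p}$, which is free of rank two. So the latter map is an equivalence as well. By (\ref{proj}), $\pi_*N^{tC_p}=HP_*(A)$, and $\pi_*N(R)^{tC_p}$ is the subring $R[u^{\pm1}]$ of $\pi_*R^{tC_p}$. By (T3), the map $\varphi:R[\sigma]\to R[u^{\pm1}]$ is given by $r\mapsto r^p$, $\sigma\mapsto u^{-1}$. It is flat, and the second assertion follows.
\end{proof}

Since $N=THH(A)\otimes_{T[G]}T$, the commutative ring $T^*(BG)=\pi_{-*}\End_{T[G]}(T)$ acts on $N_*$ by $R[\sigma]$-linear operators. Let $x_j\in H^2(BG,\bZ)=\Hom(\Lambda,\bZ)$ be the standard basis. Denote by $c_j$ and $e_j$ the images of $x_j$ in $T^2(BG)$ under the two ring maps
$$\tau:\bZ\to T\qquad\text{and}\qquad\bZ\to\bF_p\xrightarrow{\ \iota\ }T .$$

\begin{pr}\label{chern}
After changing all the $x_j$ by a universal sign, we have, for $y\in N_*$,
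$$\nabla_j\Phi(y)=\Phi(\sigma c_jy),\qquad e_j=c_j-\sigma^{p-1}c_j^p,\qquad\psi_j\Phi(y)=-\Phi(\sigma e_jy).$$
On $\bar N=HH(A)$ the operator $\sum c_j\otimes\dlog t_j$ induces $\partial$.
\end{pr}

\begin{proof}
Use $\tau$ to write $N=THH(A)\otimes_{\bZ[G]}\bZ$. Then $c_j$ comes from the morphism $x_j:\bZ\to\bZ[2]$ of $\bZ[G]$-modules with trivial cyclotomic structure. So it is a morphism of cyclotomic $THH(R)$-modules, and $\Phi c_j=\bar c_j\Phi$. The map $\bar c_j$ is obtained by tensoring $HH(A/k)$ with the equivariant $H$-linear map
$$1\otimes x_j:R=H\otimes_{\bZ[G]}\bZ\to R[2].$$
The map $x_j$ factors through the cofiber of $\bZ[G]\to\bZ$, and on $\pi_2=\Lambda$ of this cofiber it is, up to sign, the $j$-th coordinate. So $1\otimes x_j$ factors through $R/H$, and on $\pi_2(R/H)=\Omega$ it is, up to sign, the coefficient of $\dlog t_j$. A map from the $2$-connective module $R/H$ to $R[2]$ is determined by its effect on $\pi_2$. Hence $\sum\bar c_j\otimes\dlog t_j=\pm\partial$. We adjust the sign, and Lemma \ref{boundary} gives the first formula.

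The ring map $f:T\xrightarrow{\varphi}T^{tC_p}\to\bF_p^{tC_p}$ is injective on homotopy groups. It is therefore injective on the cohomology of $BG$, which for both theories is a power series ring in the Chern classes. Since $\tau$ is cyclotomic, $f\tau$ is the canonical map and $f(c_j)=x_j$. By (T3), $f\iota$ is the Tate-valued Frobenius of $\bF_p$. On a class of degree $2$ this is the total Steenrod power divided by the Euler class of the reduced regular complex representation of $C_p$ (\cite{ns}, \S IV.1). As $x_j$ is a first Chern class,
$$f(e_j)=\frac{\prod_{a\in\bF_p}(x_j+au)}{\prod_{a\in\bF_p^\times}au}=x_j-u^{1-p}x_j^p .$$
This proves the second formula. The third follows from the first two, since $\psi_j=\nabla_j^p-\nabla_j$.
\end{proof}

\subsection{The conjugate filtration.}\label{ssconj}
The conjugate spectral sequence is the Bockstein spectral sequence of the triangle $N[2]\xrightarrow{\sigma}N\to HH(A)$. Thus, if $B_r\subset HH_*(A)$ is the image of $\ker(\sigma^r|N_*)$, the image of $d_r$ is $B_r/B_{r-1}$. The limit $\oHH_*(A)$ is the quotient of $N_*$ by the sum of $\sigma N_*$ and the $\sigma$-power torsion. We define $\cV_iHP_n(A)$ to be the $R$-span of $u^i\Phi(N_{n+2i})$. This filtration is finite, because $N_*$ is finitely generated. The formulas (\ref{katz}) follow from Propositions \ref{cartier} and \ref{chern}.

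To see that these objects do not depend on the chart, let $K$ be the perfection of $R$ and $A_K=A\otimes_RK$. Put $\Lambda'=\Lambda[1/p]$ and $G'=B\Lambda'$, so that $K=R\otimes_{\bF_p[\Lambda]}\bF_p[\Lambda']$. The reduced homology of $G'$ is uniquely $p$-divisible. This gives a morphism of cyclotomic modules
\begin{equation}\label{toperf}
N\to THH(A_K)\otimes_{\bS[G']}\bS\xleftarrow{\ \sim\ }THH(A_K).
\end{equation}
For $A=R$ it induces the flat map $R[\sigma]\to K[\sigma]$. Hence in general it identifies $THH_*(A_K)$ with $N_*\otimes_RK$. We have $\overline{THH(A_K)}=HH(A)\otimes_RK$, whose Tate construction has homotopy groups $HP_*(A)\otimes_RK$. By naturality of $\Phi$, the extension to $K$ of the isomorphism of Proposition \ref{cartier} is
\begin{equation}\label{cartierK}
\Phi:F^*THH_*(A_K)[\sigma^{-1}]\iso HP_*(A)\otimes_RK ,
\end{equation}
whose definition involves no chart. Since $K$ is faithfully flat over $R$, the spectral sequence, the filtration $\cV$ and the identification (\ref{katz}) are independent of the chart. They therefore glue over an arbitrary $R$, and (\ref{cartierK}) is an isomorphism in general.

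\section{The Sen operator}\label{ssen}
In this section we fix a lifting $\tA$. We prove Theorem \ref{sen} and the degeneration statement of Theorem \ref{main}.

\subsection{Cap products.}
Let $S\to K$ be any morphism of $E_\infty$-rings. Put
$$P=K\otimes_SK,\qquad U=K\otimes_{K\otimes_\bS K}P.$$
Then $U$ is an algebra over $P$ and over $THH(S)=S\otimes_{S\otimes_\bS S}S$, and $U\otimes_PK=THH(K)$. For a $THH(S)$-module $M$ we therefore have
$$M\otimes_{THH(S)}THH(K)=Z\otimes_PK,\qquad Z=M\otimes_{THH(S)}U .$$
Hence the Hochschild cohomology $HH^*(K/S)=\pi_{-*}\End_P(K)$, which is a graded commutative $\pi_0K$-algebra, acts on the homotopy groups of this spectrum, naturally in $M$. Associativity of tensor products gives two compatibilities.
\begin{enumerate}[(i)]
\item Given $S\to S'\to K$, a class in $HH^*(K/S')$ acts, for the module $M\otimes_{THH(S)}THH(S')$, in the same way as its image in $HH^*(K/S)$.
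\item If $K=S\otimes_{S_0}K_0$, a class in $HH^*(K_0/S_0)$ acts, for $M$ viewed as a $THH(S_0)$-module, in the same way as its image in $HH^*(K/S)$.
\end{enumerate}

Suppose that $S$ is an ordinary ring and $K$ is a perfect $\bF_p$-algebra. Then $\pi_0L_{K/S}=0$, and the Hochschild--Kostant--Rosenberg filtration gives $HH_1(K/S)=0$ and $HH_2(K/S)=\pi_1L_{K/S}$. Consequently
\begin{equation}\label{exal}
HH^2(K/S)=\Hom_K(HH_2(K/S),K)=\mathrm{Ext}^1_K(L_{K/S},K)
\end{equation}
is the module of square-zero extensions of the $S$-algebra $K$ by $K$.

Take $S=\bZ/p^2$ and $K=\bF_p$, and put $\tT=THH(\bZ/p^2)$. By (T1), the image $\bar\sigma$ of $\sigma$ spans $HH_2(K/S)=p\bZ/p^2\bZ$. Let $\beta\in HH^2(K/S)$ be the class with $\beta(\bar\sigma)=1$. For a $\tT$-module $M$ denote by $D$ the action of $\beta$ on $\pi_*(M\otimes_{\tT}T)$. It has degree $-2$.

\begin{lm}\label{weyl}
We have $D\sigma-\sigma D=1$.
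\end{lm}

\begin{proof}
Put $\cH=K\otimes_PK=HH(K/S)$ and $Y=Z\otimes_PK$. Inserting the unit in the middle gives a map
$$\rho:Y\to Z\otimes_PK\otimes_PK=Y\otimes_K\cH,$$
and $D=(1\otimes\beta)\rho$. Thus $\rho(y)\equiv y\otimes1+Dy\otimes\bar\sigma$ modulo $\pi_*Y\otimes\pi_{>2}\cH$. For $Z=U$, $\rho$ is a ring map $T\to T\otimes_K\cH$, and its composition with the augmentation of $T$ is the natural map $T\to\cH$. So $\rho(\sigma)=\sigma\otimes1+1\otimes\bar\sigma$. Now compare the coefficients of $\bar\sigma$ in $\rho(\sigma y)=\rho(\sigma)\rho(y)$.
\end{proof}

\subsection{Degeneration.}
Choose a chart and put $\tN=THH(\tA)\otimes_{\bS[G]}\bS$. Then $N=\tN\otimes_{\tT}T$, so $N_*$ carries the operator $D$. We denote it by $D_t$. The first part of the next lemma, for $M=\tN$, is Theorem \ref{sen}(a).

\begin{lm}\label{bockstein}
Let $M$ be a $\tT$-module and $Y=M\otimes_{\tT}T$. In the $\sigma$-Bockstein spectral sequence of $Y$ we have $d_r=0$ unless $p\mid r$. If $Y$ is bounded below and $\pi_m(Y/\sigma)=0$ for $|m|>p$, then $\sigma$ is injective on $\pi_*Y$.
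\end{lm}

\begin{proof}
If $\sigma^ry=0$, then $0=D\sigma^ry=\sigma^{r-1}(ry+\sigma Dy)$. For $p\nmid r$ this gives $y\in\ker\sigma^{r-1}+\sigma\pi_*Y$. So $B_r=B_{r-1}$ and $d_r=0$. The remaining differentials lower the degree by at least $2p+1$, so they vanish under the second hypothesis. Then every $\sigma$-power torsion element is $\sigma$ times an element of lower degree, which is again torsion. Since $Y$ is bounded below, there is no torsion.
\end{proof}

\begin{pr}\label{degen}
If $HH_m(A)=0$ for $|m|>p$, then $\oHH_*(A)=HH_*(A)$, these modules are projective, and (\ref{hdr}) degenerates.
\end{pr}

\begin{proof}
The question is local, and the first claim follows from Lemma \ref{bockstein}. For the second we use a count of lengths modelled on (\cite{di}, \S 4.1). The perfect complex $HH(A)$ is dual to $HH(A^{op})\simeq HH(A)$, so its Tor-amplitude lies in $[-p,p]$. Let $\mathfrak m\subset R$ be a maximal ideal. After localizing, it is generated by a regular sequence $f_1,\dots,f_d$. For $q$ a power of $p$ put $R_q=R/(f_1^q,\dots,f_d^q)$, and let $\ell(q)$ be the total length of the homology of $HH(A)\otimes_RR_q$.

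Let $Y_q$ be the tensor product over $THH(R)$ of $N$ with the cofibers of multiplication by $f_1^q,\dots,f_d^q$. Lifting the $f_j$ to $\tR$, we see that $Y_q$ comes from a $\tT$-module. Since $Y_q/\sigma=HH(A)\otimes_RR_q$, Lemma \ref{bockstein} shows that $\sigma$ is injective on $\pi_*Y_q$. Hence $(\pi_0\oplus\pi_1)(Y_q[\sigma^{-1}])$ has length $\ell(q)$. By (\ref{dual}) and (T3),
$$Y_q\otimes_{N(R)}R^{tC_p}\simeq(HH(A)\otimes_RR_{pq})^{tC_p}.$$
On the left, $\pi_0$ is $F^*(\pi_0\oplus\pi_1)(Y_q[\sigma^{-1}])$, of length $p^d\ell(q)$. On the right, $\pi_0$ has length at most $\ell(pq)$, by the Tate spectral sequence. It follows that $\ell(q)\geq q^d\ell(1)$ for all $q$.

Represent $HH(A)_{\mathfrak m}$ by a minimal complex of free modules. Its total rank is $\ell(1)$, so the terms of its reduction to $R_q$ have total length $q^d\ell(1)$. Hence the differential vanishes over every $R_q$, and so it is zero. This proves projectivity.

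By (\ref{katz}), the rank of $HP_n(A)$ is the sum of the ranks of the $HH_{n+2i}(A)$. So the differentials of (\ref{hdr}) vanish generically. By induction on the page they are maps between projective modules, and therefore they vanish.
\end{proof}

\subsection{Independence of the chart.}
Let $K$ again be the perfection of $R$, and let $s:\tR\to W_2(K)$ be a lifting of $R\to K$. The $\tT$-module $THH(\tA\otimes_{\tR,s}W_2(K))$ gives an operator $D_s$ on $THH_*(A_K)$. The other liftings are $s+p\xi$ with $\xi\in\Der(R,K)$. Given a chart, let $s_t$ be the lifting which takes each $t_j$ to its Teichm\"uller representative. We extend the $e_j$ linearly to $THH_*(A_K)=N_*\otimes_RK$.

\begin{pr}\label{change}
The operators $D_s$ are $K$-linear and commute with the $e_j$. The operator $D_{s_t}$ extends $D_t$. There is a constant $\mu\in\bF_p^\times$, depending only on $p$, such that
$$D_{s+p\xi}=D_s+\mu\sum_j\frac{\xi(t_j)}{t_j}\,e_j .$$
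\end{pr}

\begin{proof}
Teichm\"uller representatives extend $s_t:\Lambda\to W_2(K)^\times$ to $\Lambda'$. As in (\ref{toperf}), we get a map of $\tT$-modules $\tN\to THH(\tA\otimes_{\tR,s_t}W_2(K))$, and its base change to $T$ is (\ref{toperf}). So $D_{s_t}$ extends $D_t$.

By (i) and (ii), $D_s$ is the action of a class $\beta_s\in HH^2(K/\tR)$. Under (\ref{exal}) this class is a fixed non-zero multiple of the class of the extension $(W_2(K),s)$. The Baer difference of $(W_2(K),s+p\xi)$ and $(W_2(K),s)$ is $K[\varepsilon]$, with the $R$-algebra structure $r\mapsto r+\xi(r)\varepsilon$. So $\beta_{s+p\xi}-\beta_s$ is a fixed multiple of the image of
$$\xi\in\Der(R,K)=\mathrm{Ext}^1_K(L_{K/R},K)=HH^2(K/R).$$
Since $HH^*(K/\tR)$ is a graded commutative $K$-algebra, all the remaining assertions follow once we show that $t_j\partial/\partial t_j\in HH^2(K/R)$ acts as a universal non-zero multiple of $e_j$.

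By (ii) we may compute with $R_0=\bF_p[\Lambda]\to K_0=\bF_p[\Lambda']$ and $M=THH(A)$. This morphism is the tensor product of the identity of $\bF_p$ with $\bS[\Lambda]\to\bS[\Lambda']$. So $P\to U$ is the tensor product of $\iota:\bF_p\to T$ with the map of spherical group rings given by
$$\Lambda'\oplus_\Lambda\Lambda'\to\Lambda'\oplus_\Lambda LG .$$
Both groups are augmented to $\Lambda'$, with fibers $\Pi\simeq\Lambda'/\Lambda$ and $G$. The pushout of the displayed map along the augmentation of its source is $LG'$, so the cofiber of $\Pi\to G$ is $G'$. Thus
$$K_0=P\otimes_{\bF_p[\Pi]}\bF_p,\qquad\bF_p[G]\otimes_{\bF_p[\Pi]}\bF_p=\bF_p[G']\simeq\bF_p .$$
By the second formula, extension of scalars identifies $H^2(B\Pi,\bF_p)$ with $H^2(BG,\bF_p)$. By the first, $x_j$ then defines a class in $HH^2(K_0/R_0)$. This class acts on
$$THH(A_K)=Z\otimes_{\bF_p[\Pi]}\bF_p=Z\otimes_{\bF_p[G]}\bF_p$$
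as $1\otimes x_j$, where $\bF_p$ acts on $Z$ through $\iota$. The map (\ref{toperf}) is the map $M\otimes_{\bF_p[G]}\bF_p\to Z\otimes_{\bF_p[G]}\bF_p$. So the class acts as $e_j$.

Finally, the isomorphism
$$K_0\otimes H^2(B\Pi,\bF_p)=HH^2(K_0/R_0)=\Der(R_0,K_0)$$
preserves the $\Lambda'$-gradings and is natural in $\Lambda$. In degree zero it is a natural automorphism of the functor $\Hom(\Lambda,\bF_p)$, that is, a scalar. So it takes $x_j$ to a universal non-zero multiple of $t_j\partial/\partial t_j$.
\end{proof}

\subsection{Proof of Theorem \ref{sen}.}\label{ssproof}
It remains to prove (b) and (c). The colimit of $\tR$ along $\tF$ is a flat lifting of $K$, so it is $W_2(K)$. This gives the unique lifting $s_{\tF}:\tR\to W_2(K)$ that commutes with Frobenius. From this characterization we get $s_{\tF+ph}=s_{\tF}+p\xi$, where $\xi(f)^p=h(F^*df)$. Using (\ref{cartierK}), define an endomorphism of $HP_*(A)\otimes_RK$ by
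$$\Theta_{\tF}=F^*(-\sigma D_{s_{\tF}}).$$
Here $D_s$ is extended to the localization by $D_s(\sigma^{-i}y)=\sigma^{-i}D_sy-i\sigma^{-i-1}y$, which is well defined by Lemma \ref{weyl}. This formula shows that $\Theta_{\tF}$ preserves $\cV\otimes K$, acts on $\Gr_i^\cV\otimes K$ as $i$, and satisfies $\Theta u=u(\Theta+1)$. It is functorial in $\tA$ by construction.

The other properties can be checked in a chart. Propositions \ref{chern} and \ref{change} give $\psi_j=F^*(-\sigma e_j)$ and $[\sigma D_s,\sigma e_j]=\sigma e_j$. Hence
\begin{equation}\label{mu}
[\Theta_{\tF},\psi]=-\psi,\qquad\Theta_{\tF+ph}=\Theta_{\tF}+\mu\,h(\psi).
\end{equation}
Let $\tF_t$ be the lifting with $\tF_t(t_j)=t_j^p$. Then $s_{\tF_t}=s_t$, so $\Theta_{\tF_t}=F^*(-\sigma D_t)$ preserves $HP_*(A)$. By (\ref{mu}), so does every $\Theta_{\tF}$.

By Proposition \ref{chern} we have $\nabla=\nabla_{can}+\sum F^*(\sigma c_j)\otimes\dlog t_j$ and
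$$\sigma c_j=\sigma e_j+(\sigma e_j)^p+(\sigma e_j)^{p^2}+\cdots ,$$
the sum being finite on each element. The operator $\sigma D_t$ commutes with all the terms except the first. Therefore $[\Theta_{\tF_t},\nabla_j]=\psi_j$, that is,
\begin{equation}\label{standard}
[\Theta_{\tF_t},\nabla]=\zeta_{\tF_t}(\psi).
\end{equation}
Since $\psi$ is horizontal, we also have $[\nabla,h(\psi)]=(\zeta_{\tF+ph}-\zeta_{\tF})(\psi)$. So (\ref{relations}) follows from (\ref{mu}) and (\ref{standard}) if $\mu=-1$.

The constant $\mu$ can be computed on one example. Take the family of Lemma \ref{hyper} below, whose proof does not use this section, and restrict it to the complement of $z=0,1$. By Proposition \ref{degen} and (\ref{katz}), its periodic cyclic homology is projective and $\psi\neq0$. Apply (\ref{standard}) to the two charts $z$ and $1-z$, and compare the results using (\ref{mu}). We get
$$(1+\mu)(\zeta_{\tF_{1-z}}-\zeta_{\tF_z})(\psi)=0.$$
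The map $\zeta_{\tF_{1-z}}-\zeta_{\tF_z}$ takes $F^*dz$ to $((1-z)^{p-1}-z^{p-1})dz\neq0$. Hence $\mu=-1$, and (b) is proved.

For (c), put $\chi=\psi+\psi^{[p]}+\psi^{[p^2]}+\cdots$ on $HP_n(A)$. The sum is finite because $\psi$ lowers $\cV$. By (\ref{pcurv}), the connection $\nabla'=\nabla+\zeta(\chi)$ is integrable and has zero $p$-curvature. By Cartier descent, $(HP_n(A),\nabla')=(F^*E,\nabla_{can})$ with $E=\ker\nabla'$. The field $\psi$ is horizontal for $\nabla'$, so $\psi=-F^*\vartheta$ for a Higgs field $\vartheta$ on $E$. Thus
$$\nabla=\nabla_{can}+\zeta\big(F^*(\vartheta+\vartheta^{[p]}+\vartheta^{[p^2]}+\cdots)\big).$$
The connections $\nabla$ and $\nabla'$ both preserve $\cV$, and they agree on $\Gr^\cV$. So $\cV$ descends to $E$, and (\ref{katz}) gives $\Gr_iE=\oHH_{n+2i}(A)u^i$ and $\Gr\vartheta=\theta$.

By (\ref{relations}), $\Theta$ commutes with the $p$-th powers of the components of $\psi$. Hence $[\Theta,\nabla']=\zeta(\psi)-\zeta(\psi)=0$, and $\Theta$ descends to $E$. It acts on $\Gr_iE$ as $i$, and $[\Theta,\vartheta]=-\vartheta$. Its generalized eigenspaces form the required $\bZ/p$-grading. \qed

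\section{A counterexample in relative dimension $p$}\label{sexample}
In this section we prove Theorem \ref{sharp}. The category of perfect complexes on a smooth projective scheme over an affine base is the category of perfect modules over a smooth and proper DG algebra, and a projective lifting of the scheme gives a lifting of the algebra. We therefore work with schemes.

\subsection{A family of hypersurfaces.}
Families with a non-zero iterated Kodaira--Spencer map also appear in (\cite{ov}, \S 3). We give a proof in the case we need.

\begin{lm}\label{hyper}
There are a dense open subscheme $V\subset\bA^1_k=\Spec k[z]$ and a smooth projective family $X\to V$ of relative dimension $p$, which lifts projectively over $W_2(k)$, such that $HH_m(X/V)=0$ for $|m|>p$ and the map
$$\theta(\partial_z)^p:HH_p(X/V)\to HH_{-p}(X/V)u^{-p}$$
is generically non-zero.
\end{lm}

\begin{proof}
Let $l$ be a large integer prime to $p$. Choose a monomial $g$ of degree $l$ in $w_0,\dots,w_{p+1}$ with all exponents at most $(l-2)/p$. This is possible because there are $p+2$ variables. Let $X$ be the family $\sum w_i^l+zg=0$ in $\bP=\bP^{p+1}$, over the open set $V\ni0$ where it is smooth. The same equation defines a lifting.

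The complex $HH(X/V)$ is $R\Gamma(X,\cH)$ for a complex of sheaves $\cH$ with homology sheaves $\Omega^j_{X/V}$. This gives the vanishing, and also $HH_p=H^0(\Omega^p_{X/V})$ and $HH_{-p}=H^p(\cO_X)$. As $V$ is a curve, $\partial$ is, up to sign, the boundary map of a triangle $\cH\,dz[1]\to\cH'\to\cH$, where $\cH'$ is the Hochschild complex of $X$ over $k$. On homology sheaves this triangle gives the short exact sequences
$$0\to\Omega^{j-1}_{X/V}\,dz\to\Omega^j_{X/k}\to\Omega^j_{X/V}\to0.$$
So the truncations $\tau_{\geq j}$ of its terms again form a triangle. Hence $\partial$ lifts to maps $\tau_{\geq j}\cH\to(\tau_{\geq j-1}\cH)\,dz[2]$, which induce the boundary maps of these sequences on the lowest homology sheaves. It follows that the map in the lemma is, up to sign, contraction with $\kappa^p\in H^p(\wedge^p\cT_{X/V})$, where $\kappa$ is the usual Kodaira--Spencer class. Its source and target are locally free and commute with base change. So it suffices to consider the Fermat hypersurface $X_0$.

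Let $\gamma\in H^1(X_0,\cT_{X_0}(-l))$ be the class of the normal sequence, so that $\kappa=\pm g\gamma$ on $X_0$. Up to sign, multiplication by $\gamma$ is the boundary map of
$$0\to\wedge^{j+1}\cT_{X_0}\to\wedge^{j+1}\cT_{\bP}|_{X_0}\to\wedge^j\cT_{X_0}(l)\to0 .$$
For $j<p$ and large $l$, the groups $H^j(\bP,\wedge^{j+1}\cT_\bP(-(j+1)l))$ and $H^{j+1}(\bP,\wedge^{j+1}\cT_\bP(-(j+2)l))$ vanish, by Serre duality and Serre vanishing. So multiplication by $\gamma$ is injective on $H^j(\wedge^j\cT_{X_0}(-jl))$ for $j<p$, and $\gamma^p\neq0$.

We have $\Omega^p_{X_0}=\cO(l-p-2)$. By duality, $\gamma^p$ is a non-zero functional on forms of degree $(p+2)(l-2)$. The forms $w_i^{l-1}$ annihilate $\gamma$, since they lift to sections of $\cT_\bP(-1)$. Hence the functional vanishes on all monomials except $w=\prod w_i^{l-2}$, and it is non-zero on $w$. By the choice of $g$ we can write $w=g^pab$, where $a$ and $b$ are monomials of degree $l-p-2$. They define elements of $H^0(\Omega^p_{X_0})$ with $\langle\kappa^pa,b\rangle\neq0$.
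\end{proof}

\subsection{Proof of Theorem \ref{sharp}.}
Let $x,y$ be the coordinates on $\bA^2_k$, and put $f_1=x$, $f_2=y$, $f_3=x+y$. Let $\Spec R$ be the open subscheme on which all three functions take values in $V$. Let $A$ correspond to the disjoint union of the families $f_j^*X$. It lifts over $\tR$, since the functions $f_j$ do, and $HH_m(A)=0$ for $|m|>p$. So Proposition \ref{degen} applies.

We work over the fraction field of $R$. Both $(HP_p(A),\nabla)$ and its associated Higgs module are direct sums of pullbacks along the $f_j$. On the $j$-th summand the Higgs field is $\theta_j\otimes df_j$, where $\theta_j$ is nilpotent, $\theta_j^p\neq0$, and the rank $r$ of $\theta_j$ does not depend on $j$. Let $v$ be a rational vector field. On the $j$-th summand of $HP_p(A)$ the operator $\psi(v)$ is zero if $v(f_j)=0$. Otherwise it has a rank $r'$ which depends neither on $j$ nor on $v$.

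Fix $\tF$ and put $\eta_j=\zeta(F^*df_j)$. By (\ref{pcurv}), the $p$-curvature along $v$ of the $j$-th summand of the inverse Cartier transform is
$$F^*\big(-v(f_j)\,\theta_j+\eta_j(v)\,\theta_j^p\big).$$
If $v(f_j)\neq0$, this operator has rank $r$, because $\theta_j$ is nilpotent.

Suppose that the two connections are isomorphic, and compare the ranks of their $p$-curvatures. A general $v$ gives $r=r'$. Now take $v\neq0$ with $v(f_j)=0$. It does not annihilate the other two functions, whose summands contribute $2r$ on each side. Hence $\eta_j(v)\theta_j^p=0$, and so $\eta_j(v)=0$. Thus $\eta_j=a_j\,df_j$ for rational functions $a_j$.

The relation $\eta_3=\eta_1+\eta_2$ gives $a_1=a_2=a_3$; call this function $a$. The forms $\eta_1=a\,dx$ and $\eta_2=a\,dy$ are closed, so $da=0$ and $\eta_1=d(ax)$ is exact. This is impossible, because the Cartier operator takes $\eta_1$ to $dx$. \qed

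\end{document}
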